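\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sL}{\mathsf L}
\newcommand{\sG}{\mathsf G}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Saturation in Fock space and universality]{Saturation in Fock space via a Stone--Weierstrass type theorem, and universality of non-Gaussian operations}
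\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finitely many bosonic modes on which displacements, passive linear optics and one further operation are available. We prove that every unitary operator can be strongly approximated as soon as this operation is not Gaussian. It may be the forward evolution of any Hamiltonian whose form domain contains the Fock states, or a single gate, with its inverse, that maps Fock states to states of finite energy. This proves the universality criterion of Lloyd and Braunstein and extends it beyond polynomial Hamiltonians. The main tool is a density theorem for saturations of infinite matrices. We also obtain small-time controllability for every polynomial drift of degree at least three, and show that the inverse gate cannot be omitted.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

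We study the unitary operators that can be built from linear optics and one additional operation. On $n$ bosonic modes, quadratic Hamiltonians generate only the finite-dimensional Gaussian group. Lloyd and Braunstein \cite{LB} observed that, once a polynomial of higher degree is added, iterated commutators produce every polynomial. This is the origin of a standard rule of continuous-variable quantum computation: \emph{any non-Gaussian operation is enough for universality}; see \cite{Wee}.

The commutator computation is not a density theorem. The operators are unbounded, and already $a^3+a^{*3}$ fails to be essentially self-adjoint \cite{Nag}, so the usual product formulas do not apply. Moreover, the computation says nothing about a non-polynomial Hamiltonian or about a single gate. Our goal is to prove the rule in these three situations.

We adapt the saturation scheme by which Buffe, Duca and Parada \cite{BDP} control polynomial PDEs on compact manifolds. There, large translations extract new directions from the nonlinearity. Polarization shows that these directions fill the algebra generated by finitely many coordinates, and a Stone--Weierstrass type theorem makes this algebra dense. When only one sign of a direction is reached, a sum of squares supplies the other. In our setting the coordinates are the positions and momenta, the translations are displacement operators, and the sum of squares is the harmonic oscillator. We first state the density result, which involves no dynamics.

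\subsection{Density of saturations}
Let $\cH=L^2(\R^n)$, $n\geq1$, with inner product antilinear in the first variable, and let $\cS$ be the Schwartz space. Write $x=(q,p)$ for the $2n$ position and momentum operators, and set
\[a_j=(q_j+ip_j)/\sqrt2,\qquad N=\sum_j a_j^*a_j.\]
The Fock states are the Hermite functions $h_\alpha$. We denote by $\cD$ their linear span, and by $\cD_l$ the span of those with $|\alpha|=l$. A real polynomial on $\R^{2n}$ is identified with its Weyl quantization. Let
\[\fl:=\operatorname{span}_\R\Big\{1,\ q_j,\ p_j,\ \sum_{j,k}b_{jk}a_j^*a_k\ \text{ with } b=b^*\Big\},\qquad
\fg:=\{\text{real polynomials of degree}\leq2\}.\]
The operators $e^{-iK}$ with $K\in\fl$ generate the group $\sL$ of \emph{linear optics}, which contains no squeezing. Those with $K\in\fg$ generate the \emph{Gaussian group} $\sG$.

Let $\cM$ be the space of all complex matrices $(A_{\alpha\beta})$, that is, of all sesquilinear forms on $\cD$, with the topology of entrywise convergence. An operator defined on $\cD$ is identified with its matrix. Let $\cM_h$ be the real subspace of Hermitian matrices. The \emph{component} $A^{(k)}$, $k\in\Z$, keeps the entries with $|\alpha|-|\beta|=k$. A matrix is \emph{banded} if it has finitely many nonzero components. Banded matrices map $\cD$ into itself, and polynomials are banded.

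\begin{definition}
A closed real subspace $\fs\subset\cM_h$ is \emph{saturated} if:
\begin{enumerate}
\item[(S1)] $\fl\subset\fs$;
\item[(S2)] $cA^{(k)}+\bar cA^{(-k)}\in\fs$ for all $A\in\fs$, $k\geq0$ and $c\in\C$;
\item[(S3)] $i[A,B]\in\fs$ for all banded $A,B\in\fs$.
\end{enumerate}
\end{definition}

\begin{theorem}[Density of saturations]\label{th:density}
A saturated space that is not contained in $\fg$ is equal to $\cM_h$.
\end{theorem}

No growth condition is imposed on the matrices. The proof is given in Section~\ref{sec:density}. For polynomials it follows the polarization argument of \cite{BDP}. For other matrices we use the Nullstellensatz to find an exponential in the complexification of $\fs$, and then take commutators of exponentials.

\subsection{Applications to universality and control}
\begin{definition}
A set of contractions on $\cH$ is \emph{universal} if every unitary operator is a strong limit of finite products of its elements.
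\end{definition}

No auxiliary mode or measurement is used, and inverses are available only if they belong to the set. The approximation is automatically uniform on the unit vectors whose mean energy $\|N^{1/2}\psi\|^2$ is below a given bound, since they form a compact set.

Density of the generated group is known for special operations. The spectral criteria of \cite{CMSB,BCCS,Keyl} treat drifts with pure point spectrum under non-resonance and connectedness assumptions, and apply to examples such as the Kerr oscillator. Number-selective phase gates are considered in \cite{Kra}. For potentials, small-time results are proved in \cite{BP1,BP2,BDP2}; see also \cite{BP3}. Quadratic drifts are not controllable \cite{MR}, and the domain problems raised by infinite-dimensional Lie algebras are discussed in \cite{WTL}.

The closest result is due to Arzani, Booth and Chabaud \cite{ABC}. They realize every unitary on finitely many Fock levels by a polynomial Hamiltonian, whose degree depends on the number of levels. Thus the family of \emph{all} polynomial Hamiltonians is universal. The effect of \emph{one arbitrary} additional gate is understood in finite dimension, for the Clifford group \cite{NRS} and for bosons with a fixed particle number \cite{OZ}. We know of no earlier density theorem on $\cH$ that covers every polynomial of degree at least three, a general Hamiltonian, or a general gate.

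\subsubsection*{Hamiltonians}
If $H$ is self-adjoint and $\cD\subset D(|H|^{1/2})$, the quadratic form of $H$ defines a matrix in $\cM_h$.

\begin{theorem}\label{th:ham}
Let $H$ be self-adjoint with $\cD\subset D(|H|^{1/2})$, and let $t_0>0$. If the matrix of $H$ is not in $\fg$, then
\[\sL\cup\{e^{-itH}:0<t<t_0\}\]
is universal. When $\cD\subset D(H)$, this condition is also necessary.
\end{theorem}

In particular, every self-adjoint extension of every polynomial of degree at least three gives universality. This is the statement of Lloyd and Braunstein, here without squeezing and without negative times.

\subsubsection*{Gates}
\begin{theorem}\label{th:gate}
Let $U$ be unitary, with $Uh_\alpha\in D(N^{1/2})$ for every $\alpha$. Then $\sL\cup\{U,U^{-1}\}$ is universal if and only if $U\notin\sG$.
\end{theorem}

The gate may act on a single mode, and its energy cost may grow arbitrarily fast with $\alpha$. In finite dimension the inverse of a gate is a limit of its positive powers, so it can be dropped. This fails here.

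\begin{proposition}[Obstruction without the inverse]\label{prop:obstruction}
For $n=1$ there is a permutation $U\notin\sG$ of the Fock states such that $\sG\cup\{U\}$ is not universal.
\end{proposition}

These three results are proved in Section~\ref{sec:univ}.

\subsubsection*{Schr\"odinger equation}
Let $H:\cS\to\cH$ be symmetric. We consider
\begin{equation}\label{eq:schr}
i\partial_t\psi=(H+K(t))\psi,\qquad K(t)\in\fl\ \text{ piecewise constant}.
\end{equation}
For each $K\in\fl$, fix a strongly continuous contraction semigroup $V_K(t)$ whose generator extends $-i(H+K)|_{\cS}$. Such a semigroup always exists \cite{Phi}, and the unitary group of any self-adjoint extension is an admissible choice. A \emph{propagator of duration} $T$ is a product $V_{K_r}(t_r)\cdots V_{K_1}(t_1)$ with $t_j\geq0$ and $\sum t_j=T$.

\begin{theorem}\label{th:control}
For every choice of the semigroups $V_K$, the following assertions hold.
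\begin{enumerate}
\item The set of propagators of \eqref{eq:schr} is universal if and only if $H\notin\fg$.
\item If $H$ is a polynomial of degree at least three, then for every $\tau>0$ each unitary operator is a strong limit of propagators of duration less than $\tau$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:control}. Table~\ref{tab} collects the applications.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
\textbf{Operation}&\textbf{Hypothesis}&\textbf{Conclusion}&\textbf{Result}\\\hline
$e^{-itH}$, $t>0$&Fock states in the form domain&Universal&Theorem~\ref{th:ham}\\
$U$ and $U^{-1}$&$Uh_\alpha$ has finite energy&Universal&Theorem~\ref{th:gate}\\
$U$ alone&$Uh_\alpha$ has finite energy&May fail&Proposition~\ref{prop:obstruction}\\
Drift $H$&Symmetric on $\cS$&Controllable&Theorem~\ref{th:control}(1)\\
Drift $H$&Polynomial&In small time&Theorem~\ref{th:control}(2)\\\hline
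\end{tabular}
\vspace{1mm}
\caption{Linear optics together with one non-Gaussian operation.}\label{tab}
\end{table}

\subsection{Open questions}
\begin{itemize}
\item We do not know whether the finite-energy hypothesis can be removed from Theorem~\ref{th:gate}.
\item Our proofs give no bound on the number of gates or on the energy of the intermediate states.
\item Displacements alone cannot replace $\sL$, as $H=\cos q_1$ shows. It would be useful to characterize the Hamiltonians for which they suffice.
\end{itemize}

\section{Density of saturation spaces}\label{sec:density}

We use the following standard properties of Gaussian operators; see \cite[Chapters 1, 2 and 4]{Fol}.
\begin{enumerate}
\item[(G1)] Each $K\in\fg$ is essentially self-adjoint on $\cD$. For $\psi\in\cS$, the map $t\mapsto e^{-itK}\psi$ is continuous into $\cS$.
\item[(G2)] Conjugation by $V\in\sG$ composes Weyl symbols with an affine symplectic map. Every such map occurs, and it determines $V$ up to a phase. The group $\sL$ corresponds to the translations and to $U(n)$, acting on $w=(q+ip)/\sqrt2\in\C^n$.
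\item[(G3)] If $K\in\fg$ and $f$ is a polynomial, the Weyl symbol of $i[K,f]$ is their Poisson bracket, up to a fixed sign.
\end{enumerate}

\subsection{Polynomial approximation and algebraic saturation}
Give the space $\C[[u,v]]$ of formal series in $u,v\in\C^n$ the topology of coefficientwise convergence. For $f=\sum f_{\alpha\beta}u^\alpha v^\beta$ set
\[\Nor(f):=\sum f_{\alpha\beta}\,a^{*\alpha}a^\beta\in\cM.\]
Each entry is a finite sum. The next lemma plays the role of the Stone--Weierstrass theorem. It is the classical normally ordered expansion \cite{CG}; compare \cite{ABC}.

\begin{lemma}[Polynomial density]\label{lem:SW}
The map $\Nor:\C[[u,v]]\to\cM$ is a linear homeomorphism. The real polynomials are dense in $\cM_h$.
\end{lemma}
\begin{proof}
The vectors $c_v:=\sum_\alpha v^\alpha h_\alpha/\sqrt{\alpha!}$ depend holomorphically on $v\in\C^n$. They satisfy $a_jc_v=v_jc_v$ and $\langle c_{\bar u},c_v\rangle=e^{u\cdot v}$. Hence
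\begin{equation}\label{eq:gen}
\sum_{\alpha,\beta}\Nor(f)_{\alpha\beta}\frac{u^\alpha v^\beta}{\sqrt{\alpha!\,\beta!}}=e^{u\cdot v}f(u,v),
\end{equation}
first for monomials and then for all $f$ by continuity. Multiplication by $e^{u\cdot v}$ is a homeomorphism of $\C[[u,v]]$, which gives the first assertion. The matrix $\Nor(f)$ is Hermitian exactly when $f_{\alpha\beta}=\overline{f_{\beta\alpha}}$. Truncating $f$ by total degree preserves this property and gives the second assertion.
\end{proof}

Every real quadratic form on $\R^{2n}$ is uniquely the sum of a Hermitian form in $w$ and of a term $\operatorname{Re}(w^Tbw)$, with $b$ complex symmetric. We call it \emph{passive} if $b=0$. Passive forms belong to $\fl$. For a real polynomial $f$ of degree $m\geq3$, with leading homogeneous part $f_m$, and for $z\in\R^{2n}$, set
\begin{equation}\label{eq:Qz}
Q_z(x):=\tfrac12D^2f_m(z)[x,x]=\frac{(z\cdot\nabla)^{m-2}f_m(x)}{(m-2)!}.
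\end{equation}
Both expressions are the coefficient of $\lambda^{m-2}$ in $f_m(x+\lambda z)$.

\begin{lemma}\label{lem:quad}
Let $W$ be a $U(n)$-invariant real space of quadratic forms that contains the passive forms and all the $Q_z$. Then $W$ contains every quadratic form.
\end{lemma}
\begin{proof}
If every $Q_z$ were passive, we would have $\partial_{w_j}\partial_{w_k}f_m=0$ for all $j,k$, and the conjugate identities. Then $f_m$ would have degree at most one in $w$ and in $\bar w$, contrary to $m\geq3$. Hence the real space of those $b$ for which $\operatorname{Re}(w^Tbw)\in W$ is nonzero. It is invariant under $b\mapsto M^TbM$ for $M\in U(n)$. The choice $M=e^{i\pi/4}$ shows that it is a complex space. We conclude by irreducibility of the representation $\operatorname{Sym}^2\C^n$ of $U(n)$.
\end{proof}

\begin{lemma}[Polarization]\label{lem:polar}
A saturated space $\fs$ that contains a polynomial $f$ of degree $m\geq3$ is equal to $\cM_h$.
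\end{lemma}
\begin{proof}
Let $\fs_k$ be the finite-dimensional space of homogeneous polynomials of degree $k$ in $\fs$. By (S3) and (G3), it is invariant under the Hamiltonian flow of each element of $\fs_2$, and in particular under $U(n)$. Commutators with $q_j$ and $p_j$ show that $\fs$ contains all the derivatives of $f$. Since $\fs$ contains the affine functions, \eqref{eq:Qz} gives $Q_z\in\fs_2$. By Lemma~\ref{lem:quad}, $\fg\subset\fs$. Therefore every $\fs_k$ is invariant under $Sp(2n,\R)$.

Differentiating $f$ suitably $m-3$ times and subtracting an element of $\fg$, we obtain a nonzero $g\in\fs_3$. After a change of variables in $U(n)$, the coefficient $c$ of $q_1^3$ in $g$ is nonzero. Let $\kappa_\lambda$ be the symplectic map that sends $(q_1,p_1)$ to $(\lambda q_1,\lambda^{-1}p_1)$ and fixes the other variables. Then $\lambda^{-3}g\circ\kappa_\lambda\to cq_1^3$ as $\lambda\to\infty$, so $q_1^3\in\fs_3$.

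Suppose that $q_1^k\in\fs_k$. The symplectic group is transitive on nonzero linear forms, so $\ell^k\in\fs_k$ for every real linear form $\ell$. The polarization identity
\[\ell_1\cdots\ell_k=\frac1{2^kk!}\sum_{\sigma\in\{\pm1\}^k}\sigma_1\cdots\sigma_k\,(\sigma_1\ell_1+\dots+\sigma_k\ell_k)^k\]
then shows that $\fs_k$ contains all homogeneous polynomials of degree $k$. For $k=3$ we obtain $q_1^2p_1\in\fs$, whose quantization is $q_1p_1q_1$. Since
\[i[q_1p_1q_1,q_1^k]=k\,q_1^{k+1},\]
induction on $k$ shows that $\fs$ contains every real polynomial. Lemma~\ref{lem:SW} completes the proof.
\end{proof}

\subsection{Non-polynomial matrices}
Let $\fs$ be saturated and put $\fs_\C:=\fs+i\fs$. This is a closed complex subspace of $\cM$, stable under adjoints, and it contains the components of its elements. If $B$ is banded, the map $A\mapsto[B,A]$ is continuous on $\cM$, because each entry of $[B,A]$ involves finitely many entries of $A$. Every matrix is the limit of its banded truncations. Thus (S3) extends to
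\begin{equation}\label{eq:ad}
[B,A]\in\fs_\C\qquad\text{for all }A,B\in\fs_\C\text{ with }B\text{ banded}.
\end{equation}
Taking $B=a_j$, $a_j^*$ and $a_j^*a_k$, we see that the closed space $F:=\Nor^{-1}(\fs_\C)$ is stable under
\begin{equation}\label{eq:fields}
\partial_{u_j},\qquad\partial_{v_j},\qquad u_j\partial_{u_k}-v_k\partial_{v_j}.
\end{equation}

We now use Macaulay's duality between ideals and spaces stable under differentiation \cite{Mac}. The continuous linear forms on $\C[[u,v]]$ are the maps $f\mapsto(R(\partial_u,\partial_v)f)(0)$, with $R\in\C[\xi,\eta]$. By \eqref{eq:fields}, the annihilator $I$ of $F$ is an ideal. By the Hahn--Banach theorem, $F$ is the annihilator of $I$. For $\zeta=(\xi,\eta)\in\C^{2n}$ set $E_\zeta:=\Nor(e^{\xi\cdot u+\eta\cdot v})$. The form defined by $R$ takes the value $R(\zeta)$ on this exponential. Hence the zero set of $I$ is
\[Z=\{\zeta\in\C^{2n}:E_\zeta\in\fs_\C\}.\]
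It is closed and contains $0$.

\begin{lemma}\label{lem:Z}
Let $\zeta=(\xi,\eta)$ and $\zeta'=(\xi',\eta')$ belong to $Z$. Then:
\begin{enumerate}
\item $(\bar\eta,\bar\xi)\in Z$;
\item $(M\xi,M^{-T}\eta)\in Z$ for every $M\in GL_n(\C)$;
\item $\zeta+\zeta'\in Z$ if $\eta\cdot\xi'-\eta'\cdot\xi\notin2\pi i\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from $E_\zeta^*=E_{(\bar\eta,\bar\xi)}$. For the second, write $M=e^b$. The operator $\sum b_{jk}(u_j\partial_{u_k}-v_k\partial_{v_j})$ preserves $F$ and each space of homogeneous polynomials. Its exponential series therefore converges coefficientwise and preserves $F$. This exponential is $f\mapsto f(M^Tu,M^{-1}v)$, which proves (2).

By \eqref{eq:gen}, the columns of $E_\zeta$ are, up to the factors $\sqrt{\beta!}$, the Taylor coefficients of the entire $\cH$-valued function $v\mapsto e^{\eta\cdot v}c_{v+\xi}$. They are thus square summable, and so are the rows, by taking adjoints. The matrix product $E_\zeta E_{\zeta'}$ is therefore given by absolutely convergent series. Its generating function, in the sense of \eqref{eq:gen}, is
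\[\big\langle e^{\bar\xi\cdot\bar u}c_{\bar u+\bar\eta},\,e^{\eta'\cdot v}c_{v+\xi'}\big\rangle
=e^{\eta\cdot\xi'}\,e^{u\cdot v}\,e^{(\xi+\xi')\cdot u+(\eta+\eta')\cdot v}.\]
Hence $E_\zeta E_{\zeta'}=e^{\eta\cdot\xi'}E_{\zeta+\zeta'}$. Consequently, entry by entry,
\[\sum_{|k|\leq r}[E_\zeta^{(k)},E_{\zeta'}]\longrightarrow\big(e^{\eta\cdot\xi'}-e^{\eta'\cdot\xi}\big)E_{\zeta+\zeta'}\qquad\text{as }r\to\infty.\]
The left-hand side belongs to $\fs_\C$ by \eqref{eq:ad}. This proves (3).
\end{proof}

\begin{lemma}\label{lem:dich}
Either $Z=\{0\}$ or $Z=\C^{2n}$.
\end{lemma}
\begin{proof}
Suppose that $Z\neq\{0\}$. By Lemma~\ref{lem:Z}(1), there is $(\xi,\eta)\in Z$ with $\xi\neq0$. We claim that $(\xi,0)\in Z$, and may assume $\eta\neq0$.

If $\xi\cdot\eta=0$, let $M$ be the identity on the hyperplane $\{y:\eta\cdot y=0\}$ and multiplication by $\eps^{-1}$ on a complementary line. Then $(M\xi,M^{-T}\eta)=(\xi,\eps\eta)$, and we let $\eps\to0$.

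If $\xi\cdot\eta\neq0$, the points $(t\xi,t^{-1}\eta)$ and $(s\xi,s^{-1}\eta)$ lie in $Z$ for all $s,t\in\C^*$. Their sum lies in $Z$ whenever $(s/t-t/s)\,\xi\cdot\eta\notin2\pi i\Z$. This condition holds on a dense set of pairs, so the sum lies in $Z$ for all $s,t\in\C^*$. Taking $s=1-t$ gives
\[\Big(\xi,\frac{\eta}{t(1-t)}\Big)\in Z,\]
and we let $t\to\infty$. The claim follows.

By Lemma~\ref{lem:Z}(2) and (1), $Z$ contains $(\xi',0)$ and $(0,\eta')$ for all $\xi',\eta'$. By (3), it contains $(\xi',\eta')$ whenever $\xi'\cdot\eta'\notin2\pi i\Z$. These points are dense in $\C^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:density}]
If $Z=\C^{2n}$, then $I=\{0\}$, so $\fs_\C=\cM$. If $Z=\{0\}$, the Nullstellensatz shows that $I$ contains a power of each variable, and hence all monomials of sufficiently high degree. Then $\fs$ consists of polynomials. One of them has degree at least three, since $\fs\not\subset\fg$, and Lemma~\ref{lem:polar} applies.
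\end{proof}

\section{Realization of saturated directions}\label{sec:real}

In this section, $\Sigma$ is a strongly closed semigroup of contractions on $\cH$ that contains $\sL$. To avoid any question of self-adjointness, we work in the closure $\cC$ of the convex hull of $\Sigma$ for the weak operator topology. The set $\cC$ is compact for this topology. It is a semigroup, because multiplication is separately continuous. Define
\[\fs(\Sigma):=\Big\{A\in\cM_h:\ -iA\in\overline{\{\lambda(T-1):\lambda>0,\ T\in\cC\}}^{\,\cM}\Big\}.\]
This is a closed convex cone. It contains every $A\in\cM_h$ for which there are $T(t)\in\cC$ with
\begin{equation}\label{eq:tangent}
\langle h_\alpha,T(t)h_\beta\rangle=\delta_{\alpha\beta}-itA_{\alpha\beta}+o(t)\quad\text{as }t\to0^+,\qquad\text{for all }\alpha,\beta.
\end{equation}
In particular it contains $\fl$. Both $\cC$ and $\fs(\Sigma)$ are invariant under
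\[A\longmapsto A_\theta:=e^{i\theta N}Ae^{-i\theta N}=\sum_ke^{ik\theta}A^{(k)}.\]
Averaging in $\theta$ is the mechanism of dynamical decoupling \cite{VKL}. Convex combinations of products also underlie randomized Hamiltonian simulation \cite{Cam}.

\subsection{Convexification}
Passing to the convex hull creates no new unitary operator.

\begin{lemma}\label{lem:extreme}
Every unitary operator $V\in\cC$ belongs to $\Sigma$.
\end{lemma}
\begin{proof}
Fix $\psi_1,\dots,\psi_r\in\cH$. For every contraction $T$,
\[\sum_j\|(T-V)\psi_j\|^2\leq\Phi(T):=2\sum_j\big(\|\psi_j\|^2-\operatorname{Re}\langle V\psi_j,T\psi_j\rangle\big).\]
The function $\Phi$ is affine and weakly continuous. Hence $\inf_\Sigma\Phi=\inf_\cC\Phi\leq\Phi(V)=0$, and $V$ lies in the strong closure of $\Sigma$.
\end{proof}

For an integer $b\geq0$, let
\[\mathcal F_bA:=\sum_{|k|\leq b}\Big(1-\frac{|k|}{b+1}\Big)A^{(k)}\]
be the average of $A_\theta$ against the Fej\'er kernel. This kernel is a probability density. Thus $\mathcal F_b$ preserves $\cC$ and $\fs(\Sigma)$, fixes the identity, and is continuous on $\cM$.

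\begin{lemma}[Asymptotic exponentials]\label{lem:taylor}
Let $B\in\fs(\Sigma)$ and $A=\mathcal F_bB$. For each $t>0$ there is $C_A(t)\in\cC$ such that
\begin{equation}\label{eq:taylor}
\Big\|C_A(t)\psi-\sum_{j<r}\frac{(-itA)^j}{j!}\psi\Big\|\leq\frac{t^r}{r!}\|A^r\psi\|\qquad\text{for all }\psi\in\cD,\ r\geq1.
\end{equation}
\end{lemma}
\begin{proof}
Choose $T_k\in\cC$ and $\lambda_k>0$ with $\lambda_k(T_k-1)\to-iB$ in $\cM$. We may replace $(\lambda_k,T_k)$ by $(\lambda_k/s,\,1+s(T_k-1))$ for any $s\in(0,1]$, so we can assume $\lambda_k\to\infty$. Now replace $T_k$ by $\mathcal F_bT_k$. The matrices $\lambda_k(T_k-1)$ then have no components outside $[-b,b]$, and they converge entrywise to $-iA$. Each $\cD_l$ is finite-dimensional, so
\[\lambda_k^j(T_k-1)^j\psi\longrightarrow(-iA)^j\psi\quad\text{in }\cH,\qquad\text{for all }\psi\in\cD,\ j\geq0.\]
For any operator $T$ and $m\geq r$, iterating $T^m=1+\sum_{l<m}T^l(T-1)$ gives
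\[T^m=\sum_{j<r}\binom mj(T-1)^j+\sum_{l=0}^{m-r}\binom{m-1-l}{r-1}T^l(T-1)^r.\]
The coefficients in the last sum add up to $\binom mr$. If $T$ is a contraction, this sum applied to $\psi$ has norm at most $\binom mr\|(T-1)^r\psi\|$. Take $T=T_k$ and $m=m_k:=\lfloor t\lambda_k\rfloor$, so that $\binom{m_k}j\lambda_k^{-j}\to t^j/j!$. Let $C_A(t)$ be a weak cluster point of $T_k^{m_k}\in\cC$. Weak lower semicontinuity of the norm gives \eqref{eq:taylor}.
\end{proof}

\subsection{Recovery of signs and saturation criterion}
The next lemma is the reason why negative times are not needed. It uses recurrence in a compact group, as in \cite{JS}.

\begin{lemma}\label{lem:sign}
The cone $\fs(\Sigma)$ is a vector space and satisfies \textup{(S2)}.
\end{lemma}
\begin{proof}
Let $A\in\fs(\Sigma)$ and $D:=A^{(0)}=\mathcal F_0A$. The matrix $D$ preserves each $\cD_l$. Letting $r\to\infty$ in \eqref{eq:taylor}, we find that $C_D(t)$ is the block-diagonal unitary operator $e^{-itD}$. By Lemma~\ref{lem:extreme}, it belongs to $\Sigma$ for $t>0$. The group $\prod_lU(\cD_l)$ is compact in the strong topology, and a closed subsemigroup of a compact group is a group. Hence $e^{itD}\in\Sigma$, and \eqref{eq:tangent} gives $-D\in\fs(\Sigma)$.

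For $k\geq1$ and $\phi\in\R$, the cone contains
\[\frac1{2\pi}\int_0^{2\pi}\big(1+\cos(k\theta-\phi)\big)A_\theta\,d\theta=D+\tfrac12\big(e^{i\phi}A^{(k)}+e^{-i\phi}A^{(-k)}\big).\]
Adding $-D$ proves (S2). In particular, the cone contains $-\sum_{|k|\leq r}A^{(k)}$ for every $r$. Since it is closed, it contains $-A$.
\end{proof}

\begin{proposition}[Saturation criterion]\label{prop:crit}
The space $\fs(\Sigma)$ is saturated. If it is not contained in $\fg$, then $\Sigma$ contains every unitary operator.
\end{proposition}
\begin{proof}
Only (S3) remains to be checked. Let $A\in\fs(\Sigma)$ have no components outside $[-b,b]$. Then $A=\mathcal F_bB$, where
\[B=\sum_{|k|\leq b}\Big(1-\frac{|k|}{b+1}\Big)^{-1}A^{(k)}\]
belongs to $\fs(\Sigma)$ by Lemma~\ref{lem:sign}. So Lemma~\ref{lem:taylor} applies to $A$ and to $-A$. Let $A'$ be another banded element, and apply \eqref{eq:taylor} four times with $r=3$. The coefficients of the Taylor polynomials stay in $\cD$, and contractions do not increase the remainders. We obtain
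\[C_A(t)C_{A'}(t)C_{-A}(t)C_{-A'}(t)\psi=\psi-t^2[A,A']\psi+O(t^3),\qquad\psi\in\cD.\]
By \eqref{eq:tangent} with parameter $t^2$, we have $-i[A,A']\in\fs(\Sigma)$. This proves (S3).

If $\fs(\Sigma)\not\subset\fg$, then $\fs(\Sigma)=\cM_h$ by Theorem~\ref{th:density}. Let $A\in\cM_h$ have finitely many nonzero entries. It is banded and bounded, so letting $r\to\infty$ in \eqref{eq:taylor} gives $C_A(1)=e^{-iA}$. By Lemma~\ref{lem:extreme}, $e^{-iA}\in\Sigma$. Thus $\Sigma$ contains every unitary operator that fixes all but finitely many Fock states. These operators are strongly dense in the unitary group.
\end{proof}

\section{Universality of Hamiltonians and gates}\label{sec:univ}

We first recall why $\sG$ is not universal. Let $h_0$ be the vacuum, let $h_1$ be a Fock state with $N=1$, and set $\psi_*:=(h_0+\sqrt3\,h_1)/2$. The expectation of the parity $e^{i\pi N}$ in a state is a positive multiple of the value of its Wigner function at the origin. By (G2), it is positive for $Vh_0$ when $V\in\sG$. For $\psi_*$ it equals $-1/2$. Hence
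\begin{equation}\label{eq:parity}
\|Vh_0-\psi_*\|\geq\tfrac14\qquad\text{for all }V\in\sG.
\end{equation}

\subsection{Hamiltonians}
\begin{proof}[Proof of Theorem~\ref{th:ham}]
Let $\Sigma$ be the strongly closed semigroup generated by the given set. The complex spectral measure of $H$ associated with $h_\alpha$ and $h_\beta$ has a finite absolute first moment, since both vectors lie in $D(|H|^{1/2})$. Thus $T(t)=e^{-itH}$ satisfies \eqref{eq:tangent}, with $A$ the matrix of $H$. If this matrix is not in $\fg$, Proposition~\ref{prop:crit} gives universality.

Conversely, suppose that $\cD\subset D(H)$ and that the matrix of $H$ is some $K\in\fg$. Then $H$ extends $K|_\cD$, so it is the closure of $K|_\cD$ by (G1). All products belong to $\sG$, and \eqref{eq:parity} excludes universality.
\end{proof}

\subsection{Gates}
\begin{proof}[Proof of Theorem~\ref{th:gate}]
If $U\in\sG$, we conclude by \eqref{eq:parity}. Suppose now that $\sL\cup\{U,U^{-1}\}$ is not universal, and let $\Sigma$ be the strongly closed semigroup that it generates. By Proposition~\ref{prop:crit}, $\fs(\Sigma)\subset\fg$. We show that $U\in\sG$.

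The space $U\cD$ is contained in $D(N^{1/2})$, which is the intersection of the domains of $x_1,\dots,x_{2n}$. The curves $U^{-1}e^{-itx_j}U$ and $U^{-1}e^{-itN}U$ lie in $\Sigma$ and satisfy \eqref{eq:tangent}. Hence there are $Q_0,Q_1,\dots,Q_{2n}\in\fg$ such that, for $\varphi,\psi\in\cD$,
\[U^{-1}x_jU\psi=Q_j\psi\quad(1\leq j\leq2n),\qquad
\langle N^{1/2}U\varphi,N^{1/2}U\psi\rangle=\langle\varphi,Q_0\psi\rangle.\]
The identity $\sum_jx_j^2=2N+n$ holds in the sense of forms on $D(N^{1/2})$. It follows that
\[\sum_{j=1}^{2n}Q_j^2=2Q_0+n\qquad\text{on }\cD.\]
The part of degree four of the symbol on the left is the sum of the squares of the quadratic parts of $Q_1,\dots,Q_{2n}$. It vanishes, so these polynomials are affine.

The canonical commutation relations also hold as forms on $D(N^{1/2})$. They give $[Q_j,Q_k]=[x_j,x_k]$, so $(Q_1,\dots,Q_{2n})$ is an affine symplectic map. By (G2), there is $V\in\sG$ with $V^{-1}x_jV=Q_j$ on $\cD$. Both $U^{-1}x_jU$ and $V^{-1}x_jV$ are self-adjoint extensions of $Q_j|_\cD$, and they coincide by (G1). Therefore $UV^{-1}$ commutes with every $e^{itx_j}$. It is a scalar by Schur's lemma, and $U\in\sG$.
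\end{proof}

\subsection{An obstruction without the inverse}
The construction is a ping-pong argument. Each use of the gate sends almost all the mass to a sparse set of higher Fock levels, from which Gaussian operators cannot bring it back.

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
\emph{Step 1: overlaps.} By (G2) and the singular value decomposition in $SL_2(\R)$, each $V\in\sG$ is, up to a phase, of the form $e^{i\theta N}WS_re^{i\theta'N}$. Here $W$ is a displacement and $S_r\psi(q)=r^{1/2}\psi(rq)$ with $r\geq1$. Hence
\[|\langle h_m,Vh_j\rangle|\leq\|h_m\|_{L^\infty}\|S_rh_j\|_{L^1}\leq\|h_m\|_{L^\infty}\|h_j\|_{L^1}.\]
Moreover $\|h_m\|_{L^\infty}=O(m^{-1/12})$ \cite[Lemma 1.5.2]{Tha}. For $X\subset\mathbb N_0$, let $P_X$ be the orthogonal projection onto the closed span of $\{h_j:j\in X\}$. Set $\eps=1/16$. Since $\sG$ is stable under adjoints, we can choose integers $0=s_0<s_1<s_2<\cdots$ such that
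\begin{equation}\label{eq:sparse}
\|P_{[0,s_{l-1}]}Vh_{s_l}\|\leq\eps2^{-l}\qquad\text{for all }V\in\sG,\ l\geq1.
\end{equation}

\emph{Step 2: the gate.} Let $X=\{s_1,s_3,\dots\}$, and let $Y_k=\{s_k,s_{k+2},\dots\}$ for even $k\geq2$. Let $\pi$ be the permutation of $\mathbb N_0$ that maps $X^c$ increasingly onto $Y_2$, and $X$ increasingly onto $Y_2^c$. Define $Uh_j=h_{\pi(j)}$. Since $Uh_0=h_{s_2}$, estimate \eqref{eq:sparse} fails for $V=U^{-1}$. Thus $U\notin\sG$.

The first $k/2$ elements of $X^c$ are at most $s_{k-2}$. Hence $\pi^{-1}(Y_{k+2}^c)\subset X_k:=X\cup[0,s_{k-1}]$, and $X_k$ is disjoint from $Y_k$. Split the matrix $P_{X_k}VP_{Y_k}$ into its parts above and below the diagonal. The upper part consists of columns indexed by $s_l$, with $l\geq k$ even, supported in $[0,s_{l-1}]$. The lower part consists of rows indexed by $s_l$, with $l>k$ odd, supported in $[0,s_{l-1}]$. Applying \eqref{eq:sparse} to $V$ and to $V^*$, we get
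\begin{equation}\label{eq:pp}
\|(1-P_{Y_{k+2}})UVP_{Y_k}\|\leq\|P_{X_k}VP_{Y_k}\|\leq\sum_{l\geq k}\eps2^{-l}=\eps2^{1-k}.
\end{equation}

\emph{Step 3: iteration.} Let $\psi_r=UV_r\cdots UV_1h_0$ with $V_j\in\sG$, and put $d_r=\|(1-P_{Y_{2r}})\psi_r\|$. By \eqref{eq:sparse}, $d_1=\|P_XV_1h_0\|\leq\eps$. By \eqref{eq:pp}, $d_{r+1}\leq d_r+\eps2^{1-2r}$. So $d_r\leq2\eps$ for all $r\geq1$. For any $V\in\sG$, a last use of \eqref{eq:sparse} gives
\[|\langle h_0,V\psi_r\rangle|\leq2\eps+\sum_{l\geq2}\eps2^{-l}<\tfrac14.\]
Since $\langle h_0,\psi_*\rangle=1/2$, every product containing $U$ sends $h_0$ to a vector at distance at least $1/4$ from $\psi_*$. By \eqref{eq:parity}, so does every product not containing $U$.
\end{proof}

\section{Controllability of the Schr\"odinger equation}\label{sec:control}

For $\tau\geq0$, let $\Sigma_\tau$ be the set of operators that are, for every $\tau'>\tau$, strong limits of propagators of duration less than $\tau'$. These sets are strongly closed and increase with $\tau$, and $\Sigma_0=\bigcap_{\tau>0}\Sigma_\tau$. Multiplication of contractions is jointly continuous for the strong topology, so $\Sigma_\tau\Sigma_\sigma\subset\Sigma_{\tau+\sigma}$. In particular $\Sigma_0$ is a semigroup.

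\subsection{Direct controls}
\begin{lemma}\label{lem:direct}
We have $\sL\subset\Sigma_0$.
\end{lemma}
\begin{proof}
The map $H:\cS\to\cH$ is continuous, by symmetry and the closed graph theorem. Let $K\in\fl$ and $\psi\in\cS$. Differentiating $s\mapsto V_{K/\delta}(\delta(1-s))e^{-isK}\psi$ on $[0,1]$, we obtain
\[\|V_{K/\delta}(\delta)\psi-e^{-iK}\psi\|\leq\delta\sup_{0\leq s\leq1}\|He^{-isK}\psi\|.\]
The supremum is finite by (G1). Let $\delta\to0$ and use the density of $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:control}\textup{(1)}]
The strong closure of the set of propagators is a semigroup. It contains $\sL$ by Lemma~\ref{lem:direct}, and $V_0(t)$ satisfies \eqref{eq:tangent} with $A=H$. If $H\notin\fg$, we apply Proposition~\ref{prop:crit}. If $H\in\fg$, then by (G1) the closure of $-i(H+K)|_\cD$ is already a generator. Thus every $V_K(t)$ is Gaussian, and \eqref{eq:parity} excludes universality.
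\end{proof}

\subsection{Polynomial drifts in small time}
Let $H=f$ be a polynomial of degree $m\geq3$. We keep track of the time needed to move in a given direction. Let $\Gamma$ be the set of pairs $(Q,c)$, with $Q$ a real polynomial of degree at most $m$ and $c\geq0$, for which there are $T(t)\in\Sigma_{ct}$ satisfying
\[T(t)\psi=\psi-itQ\psi+o(t)\quad\text{in }\cH\text{ as }t\to0^+,\qquad\text{for all }\psi\in\cS.\]
Multiplying and reparametrizing such curves shows that $\Gamma$ is a convex cone. It contains $(f,1)$, and it contains $\fl\times\{0\}$ by Lemma~\ref{lem:direct}. If $V\in\sG$ and $V^{\pm1}\in\Sigma_0$, then $\Gamma$ is invariant under conjugation of $Q$ by $V$, since $V\cS=\cS$. Taking the closure in the finite-dimensional space of pairs, set
\[\Gamma_0:=\{Q:(Q,0)\in\overline\Gamma\}.\]
This is a closed convex cone with the same invariance.

We use the following form of Trotter's approximation theorem \cite[Chapter 1, Theorem 6.5]{EK}. Let $Q$ be essentially self-adjoint on $\cD$, let $T_k$ be contractions, and let $\delta_k\to0^+$. If $\delta_k^{-1}(T_k-1)\psi\to-iQ\psi$ for all $\psi\in\cD$, then $T_k^{\lfloor t/\delta_k\rfloor}\to e^{-itQ}$ strongly for every $t\geq0$.

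\begin{lemma}\label{lem:zero}
If $Q\in\Gamma_0$ is essentially self-adjoint on $\cD$, then $e^{-itQ}\in\Sigma_0$ for all $t\geq0$.
\end{lemma}
\begin{proof}
Let $(Q_k,c_k)\in\Gamma$ converge to $(Q,0)$. Choose $\delta_k\in(0,1/k)$ and $T_k\in\Sigma_{c_k\delta_k}$ such that
\[\|\delta_k^{-1}(T_k-1)h_\alpha+iQ_kh_\alpha\|\leq1/k\qquad\text{for }|\alpha|\leq k.\]
The operators $T_k^{\lfloor t/\delta_k\rfloor}$ belong to $\Sigma_{c_kt}$ and converge strongly to $e^{-itQ}$. Since $c_k\to0$, the limit lies in $\Sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:control}\textup{(2)}]
\emph{Step 1: large translations.} Fix $z\in\R^{2n}$. Conjugation by a displacement gives $(f(\cdot+\lambda z),1)\in\Gamma$. We subtract the affine part of this polynomial, which costs no time, and multiply the pair by $\lambda^{2-m}$. The homogeneous part of degree $j$ of $f(\cdot+\lambda z)$ is $O(\lambda^{m-j})$. Therefore the pair converges to $(Q_z,0)$ as $\lambda\to\infty$, with $Q_z$ as in \eqref{eq:Qz}. Hence $Q_z\in\Gamma_0$.

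\emph{Step 2: recovery of signs.} Let $Q\in\Gamma_0$ be a quadratic form, and set $Q^\sharp(w):=Q(iw)$. Then $Q^\sharp\in\Gamma_0$ by $U(n)$-invariance, and $Q+Q^\sharp$ is passive. Consequently
\[-Q=Q^\sharp-(Q+Q^\sharp)\in\Gamma_0.\]
For one mode and $Q=q^2$, this reads $-q^2=p^2-(q^2+p^2)$, the counterpart of the sum-of-squares identity in \cite{BDP}. The quadratic forms in $\Gamma_0$ thus form a $U(n)$-invariant vector space. By Lemma~\ref{lem:quad}, $\fg\subset\Gamma_0$. By Lemma~\ref{lem:zero} and (G1), $\sG\subset\Sigma_0$.

\emph{Step 3: contraction of time.} We now use dilations to shorten the time, as in \cite{BP1}. After a change of variables in $U(n)$, the coefficient $c$ of $q_1^m$ in $f$ is nonzero. With $\kappa_\lambda$ as in the proof of Lemma~\ref{lem:polar}, Step 2 gives
\[\Gamma\ni(\lambda^{-m}f\circ\kappa_\lambda,\lambda^{-m})\longrightarrow(cq_1^m,0).\]
The operator $cq_1^m$ is essentially self-adjoint on $\cS$, and hence on $\cD$, which is dense in $\cS$. By Lemma~\ref{lem:zero}, $\Sigma_0$ contains $e^{-itcq_1^m}$ for all $t\geq0$. It also contains $\sL$. Theorem~\ref{th:ham} shows that it contains every unitary operator.
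\end{proof}

\end{document}
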